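\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\van}{\mathscr{V}}
\newcommand{\nv}{\mathscr{N}}
\newcommand{\pv}{\mathscr{P}_{v}}
\newcommand{\Sym}{\mathbf{S}}
\newcommand{\Alt}{\mathbf{A}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\Center}{\mathbf{Z}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Vanishing elements]{A short proof of the lower bound for the proportion of vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morotti and Tong-Viet proved that at least half of the elements of a finite non-abelian group are zeros of irreducible characters, and they determined when equality holds. We give a short proof of both statements, based on two elementary inequalities. It needs no estimates for symmetric groups, no computer calculation, and no appeal to the Feit--Seitz theorem. The classification of finite simple groups enters through the list of simple groups lacking a character of defect zero.
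\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An element $x$ of a finite group $G$ is \emph{vanishing} if $\chi(x)=0$ for some irreducible complex character $\chi$ of $G$, and \emph{non-vanishing} otherwise. We write $\van(G)$ and $\nv(G)$ for the sets of vanishing and non-vanishing elements, and we put $\pv(G)=|\van(G)|/|G|$. Burnside showed that $\pv(G)>0$ unless $G$ is abelian; the survey \cite{DPS} describes much of the later work on zeros of characters. Our subject is the following sharp form of this fact, due to Morotti and Tong-Viet \cite[Theorem 1.1]{MTV}.

\begin{thm}\label{th:bound}
If $G$ is a finite non-abelian group, then $\pv(G)\ge 1/2$.
\end{thm}

Equality holds for $\Sym_3$, and the same authors found all the extremal groups \cite[Theorem 1.3]{MTV}.

\begin{thm}\label{th:equality}
A finite group $G$ satisfies $\pv(G)=1/2$ if and only if it has an abelian subgroup $F\ge\Center(G)$ of index $2$ such that $G/\Center(G)$ is a Frobenius group with kernel $F/\Center(G)$.
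\end{thm}

More is now known. Moret\'o and Tiep \cite{MT} proved that $\pv(G)\ge\pv(\Alt_7)=1067/1260$ for all non-solvable $G$. Building on this, Zeng, Yang and Dolfi \cite{ZYD} determined all values of $\pv$ below $1067/1260$. We use none of these results.

The difficult case of Theorem \ref{th:bound} is the non-solvable one. In \cite{MTV} it is deduced from a sharp bound for certain almost simple groups. That bound rests on the existence of characters of defect zero \cite{GO} and on three further ingredients:
\begin{enumerate}[$(i)$]
\item an estimate for $\pv(\Sym_n)$ by means of $2$-cores and $3$-cores, with a separate examination of the degrees $n\le105$;
\item computer calculations for sporadic groups;
\item the theorem of Feit and Seitz \cite[Theorem C]{FS} that every outer automorphism of a simple group moves a conjugacy class, which itself depends on the classification.
\end{enumerate}
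Another argument treats socles with several simple factors, and the solvable case is handled using results of Isaacs, Navarro and Wolf \cite{INW}.

We keep the characters of defect zero and dispense with the rest. Instead of locating most of the vanishing elements, we bound the number of non-vanishing ones by orthogonality. Our first observation is that \emph{if two distinct non-linear irreducible characters agree on $\nv(G)$, then $\pv(G)>1/2$}. This replaces $(i)$ and $(ii)$; in $\Alt_n$ it reduces the problem to showing that a single cycle type is vanishing. A second inequality, summed over the primes, replaces $(iii)$. One short reduction disposes of solvable groups and of socles with several factors together. The proof still depends on the classification, through Theorem \ref{th:GO} below, and it does not recover the sharper bounds for symmetric and almost simple groups obtained in \cite{MTV}.

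Both inequalities come from Burnside's method of averaging over Galois conjugates. Thompson and Gallagher used this method to count zeros and roots of unity in character tables (see \cite{Miller}). Gallagher, Larsen and Miller \cite[Lemma A]{GLM} combined it with the divisibility of character values, and our Lemma \ref{lem:prime} adapts their argument to a normal subgroup.

Section \ref{sec:prelim} contains the two inequalities and the reduction. The almost simple groups left by the reduction are treated in Section \ref{sec:simple}, and Theorems \ref{th:bound} and \ref{th:equality} are deduced in Section \ref{sec:bound}.

All groups are finite. Notation for characters is that of \cite{Isaacs}, and $\chi^\lambda$ is the irreducible character of $\Sym_n$ labeled by the partition $\lambda$.

\section{Preliminaries}\label{sec:prelim}

Let $j$ be an integer coprime to $|G|$. The map $x\mapsto x^j$ permutes $G$. If $\sigma$ is the Galois automorphism raising the $|G|$th roots of unity to the $j$th power, then $\chi(x^j)=\chi(x)^\sigma$ for every character $\chi$ of $G$. We call a subset of $G$ \emph{closed} if it is invariant under all these power maps. In particular, $\nv(G)$ is closed. The first lemma is Burnside's argument (compare \cite[Lemma 3.14]{Isaacs}).

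\begin{lem}\label{lem:average}
Let $X\subseteq G$ be closed, let $\chi\in\Irr(G)$, and let $m$ be a positive integer. If $\chi(x)/m$ is a non-zero algebraic integer for all $x\in X$, then $\sum_{x\in X}|\chi(x)|^2\ge m^2|X|$.
\end{lem}

\begin{proof}
The product $\prod_{x\in X}(\chi(x)/m)$ is a non-zero algebraic integer fixed by every $\sigma$. It is therefore a rational integer of absolute value at least $1$. Now apply the inequality of arithmetic and geometric means to the numbers $|\chi(x)/m|^2$.
\end{proof}

\begin{lem}\label{lem:pair}
If distinct non-linear characters $\chi,\psi\in\Irr(G)$ agree on $\nv(G)$, then $\pv(G)>1/2$.
\end{lem}

\begin{proof}
By orthogonality, and by Lemma \ref{lem:average} with $X=\nv(G)-\{1\}$ and $m=1$,
\[
2|G|=\sum_{x\in G}|\chi(x)+\psi(x)|^2\ge4\sum_{x\in\nv(G)}|\chi(x)|^2\ge4\bigl(\chi(1)^2+|\nv(G)|-1\bigr).
\]
Since $\chi(1)>1$, this gives $|\nv(G)|<|G|/2$.
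\end{proof}

For a prime $p$, a character $\theta\in\Irr(S)$ has \emph{$p$-defect zero} if $|S|/\theta(1)$ is prime to $p$. Brauer's theorem \cite[Theorem 8.17]{Isaacs} says that such a character is zero on all elements of order divisible by $p$. The next lemma gives information about its extensions to larger groups.

\begin{lem}\label{lem:prime}
Let $S\unlhd G$ and $\chi\in\Irr(G)$, and suppose that $\chi_S$ is irreducible of $p$-defect zero. Then the set
\[
X_p=\{x\in\nv(G): p\text{ divides }|\Cent_S(x)|\}
\]
has at most $|\van(G)|/(p^2-1)$ elements.
\end{lem}

\begin{proof}
Let $x\in X_p$. The sum of the $S$-conjugates of $x$ is an element of $\mathbb{Z}G$ commuting with $S$. By Schur's lemma it acts as a scalar in a representation affording $\chi$. This scalar is an algebraic integer, and taking traces shows that it equals $|S:\Cent_S(x)|\,\chi(x)/\chi(1)$. Write $|S:\Cent_S(x)|/\chi(1)=a/b$ in lowest terms. Since $a\chi(x)/b$ and $\chi(x)$ are algebraic integers, so is $\chi(x)/b$. The hypotheses on $\chi_S$ and $x$ give $p\mid b$, and hence $\chi(x)/p$ is an algebraic integer.

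The sets $X_p$ and $\nv(G)-X_p$ are closed, because $\Cent_S(x)$ depends only on $\langle x\rangle$. Applying Lemma \ref{lem:average} to them, with $m=p$ and $m=1$ respectively, we obtain
\[
|G|=\sum_{x\in G}|\chi(x)|^2\ge|\nv(G)|+(p^2-1)|X_p|.\qedhere
\]
\end{proof}

Our reduction starts, as does the one in \cite{MTV}, from a minimal non-abelian quotient. Recall that $G$ is \emph{almost simple} with socle $S$ if $S\le G\le\Aut(S)$ for a non-abelian simple group $S$.

\begin{lem}\label{lem:reduction}
Every non-abelian group $G$ satisfies at least one of the following.
\begin{enumerate}[$(a)$]
\item Some irreducible character of $G$ is zero outside a proper subgroup.
\item Some quotient $H$ of $G$ is almost simple with socle $H'$, and every irreducible character of $H$ restricts irreducibly to $H'$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties pass from a quotient of $G$ to $G$. So we may assume that all proper quotients of $G$ are abelian. Then $S=G'$ is the unique minimal normal subgroup of $G$. For $\chi\in\Irr(G)$, Frobenius reciprocity gives
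\[
[\chi_S,\chi_S]=[\chi\cdot(1_S)^G,\chi]=\sum_{\lambda\in\Irr(G/S)}[\chi\lambda,\chi].
\]
If $\chi_S$ is reducible, then $\chi\lambda=\chi$ for some linear $\lambda\ne1_G$. Thus $\chi$ is zero outside $\Ker(\lambda)$, and $(a)$ holds.

Otherwise, every $\chi_S$ is irreducible. Some $\chi$ is non-linear, so $S$ is non-abelian. Each $\theta\in\Irr(S)$ extends to $G$, so $\Ker(\theta)\unlhd G$. Hence every non-principal $\theta$ is faithful, which means that $S$ is simple. Finally, $\Cent_G(S)$ is a normal subgroup not containing $S$, so it is trivial, and $(b)$ holds.
\end{proof}

\section{Vanishing elements in almost simple groups}\label{sec:simple}

We quote the following standard consequence of the classification from Granville and Ono \cite[Corollary 2]{GO}. For groups of Lie type it is due to Michler \cite{Michler} and Willems \cite{Willems}.

\begin{thm}\label{th:GO}
Let $S$ be a non-abelian simple group and $p$ a prime. If $S$ has no irreducible character of $p$-defect zero, then $p\le3$, and $S$ is either $\Alt_n$ with $n\ge7$ or one of
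\[
\mathrm{M}_{12},\ \mathrm{M}_{22},\ \mathrm{M}_{24},\ \mathrm{J}_2,\ \mathrm{HS},\ \mathrm{Suz},\ \mathrm{Ru},\ \mathrm{Co}_1,\ \mathrm{Co}_3,\ \mathrm{B}.
\]
\end{thm}

We need two facts about each of these ten sporadic groups, both recorded in the Atlas \cite{Atlas}. First, $|\Out(S)|\le2$. Second, $S$ has an element $u$ of prime order $q\ge5$ which is not conjugate in $S$ to all generators of $\langle u\rangle$. Indeed, the classes $qA$ and $qB$ are algebraically conjugate for the following primes $q$.
\[
\begin{array}{c|c|c|c|c|c|c}
S&\mathrm{J}_2&\mathrm{M}_{12},\ \mathrm{M}_{22},\ \mathrm{HS}&\mathrm{Suz}&\mathrm{M}_{24},\ \mathrm{Co}_1,\ \mathrm{Co}_3&\mathrm{Ru}&\mathrm{B}\\ \hline
q&5&11&13&23&29&47
\end{array}
\]

We also recall Frobenius' description of the characters of $\Alt_n$ \cite[Theorems 2.5.7 and 2.5.13]{JK}. If $\lambda$ is not self-conjugate, then $\chi^\lambda$ is irreducible on $\Alt_n$. If $\lambda$ is self-conjugate, the restriction is a sum of two distinct irreducible characters. These differ only on the elements whose cycle lengths are the diagonal hook lengths of $\lambda$.

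\begin{prop}\label{prop:simple}
Let $G$ be almost simple with socle $S=G'$, and suppose that every irreducible character of $G$ restricts irreducibly to $S$. Then $\pv(G)>1/2$.
\end{prop}

\begin{proof}
The hypothesis implies that every irreducible character of $S$ extends to $G$. By Theorem \ref{th:GO} there are three cases.

\smallskip
(i) \emph{$S$ has a character of $p$-defect zero for every prime $p$.} Let $x\in\nv(G)$. As $G$ has $|G:S|$ linear characters and at least one non-linear irreducible character,
\[
|\Cent_G(x)|=\sum_{\chi\in\Irr(G)}|\chi(x)|^2>|G:S|.
\]
Hence $\Cent_S(x)\ne1$. So the sets $X_p$ of Lemma \ref{lem:prime} cover $\nv(G)$, and
\[
|\nv(G)|\le\sum_p|X_p|\le|\van(G)|\sum_{m=2}^\infty\frac1{m^2-1}=\frac34\,|\van(G)|.
\]
Thus $\pv(G)\ge4/7$.

\smallskip
(ii) \emph{$S=\Alt_n$ with $n\ge7$.} Let $h=(n)$ if $n$ is odd and $h=(n-1,1)$ if $n$ is even, and let $\lambda$ be the self-conjugate partition with diagonal hook lengths $h$. Since $\Aut(S)=\Sym_n$ and $\chi^\lambda$ is reducible on $S$, we have $G=\Alt_n$.

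The elements of cycle type $h$ are vanishing in $\Alt_n$. For even $n$ they are zeros of $\chi^{(n-1,1)}$, the number of fixed points minus one. For odd $n$ they are zeros of $\chi^{(n-2,2)}$, the number of invariant $2$-subsets minus the number of fixed points. Both of these characters are irreducible on $\Alt_n$. Therefore the two constituents of $\chi^\lambda$ on $\Alt_n$ agree on $\nv(G)$. They have the same degree and $G$ is perfect, so they are non-linear, and Lemma \ref{lem:pair} applies.

\smallskip
(iii) \emph{$S$ is one of the ten sporadic groups.} For each prime $p\ge5$, a character of $S$ of $p$-defect zero extends to $G$, and the extension has $p$-defect zero because $|G:S|\le2$. By Brauer's theorem, $\nv(G)$ consists of $\{2,3\}$-elements.

Take $u\in S$ of order $q\ge5$ as above. By the Chinese remainder theorem there is an integer $j$, coprime to $|G|$ and congruent to $1$ modulo the $\{2,3\}$-part of $|G|$, such that $u^j$ is not $S$-conjugate to $u$. Some irreducible character of $S$ separates $u$ from $u^j$. Let $\chi$ be an extension of it to $G$; then $\chi$ is non-linear, as $u\in G'$. The Galois conjugate $\psi\colon x\mapsto\chi(x^j)$ differs from $\chi$ at $u$. It agrees with $\chi$ on $\nv(G)$, where $x^j=x$. Again Lemma \ref{lem:pair} applies.
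\end{proof}

\section{The lower bound and the groups attaining it}\label{sec:bound}

\begin{proof}[\textbf{Proof of Theorem \ref{th:bound}}]
Apply Lemma \ref{lem:reduction}. In case $(a)$, the set $\nv(G)$ lies in a proper subgroup, so $\pv(G)\ge1/2$. In case $(b)$, every preimage in $G$ of a vanishing element of $H$ is vanishing, by inflation of characters. So $\pv(G)\ge\pv(H)>1/2$ by Proposition \ref{prop:simple}.
\end{proof}

This argument also shows that if $\pv(G)=1/2$, then $\nv(G)$ is a subgroup of index $2$. We will see that this subgroup is abelian, after which the following calculation finishes the classification.

\begin{lem}\label{lem:index2}
Let $G$ be a non-abelian group with an abelian subgroup $F$ of index $2$, and put $Z=\Center(G)$. Then $Z<F$, and $\pv(G)=1/2$ if and only if $G/Z$ is a Frobenius group with kernel $F/Z$.
\end{lem}

\begin{proof}
Fix $t\in G-F$. As $G$ is non-abelian, $Z=\Cent_F(t)<F$. We show that both conditions are equivalent to $|F/Z|$ being odd. For the second condition this is clear: $t^2\in Z$ and $aa^t\in Z$ for all $a\in F$, so $tZ$ is an involution inverting $F/Z$.

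The non-linear irreducible characters of $G$ are the characters $\mu^G$ with $\mu\in\Irr(F)$ and $\mu^t\ne\mu$. They are zero outside $F$, while for $a\in F$,
\[
\mu^G(a)=\mu(a)+\mu(a^t)=\mu(a)\bigl(1+\mu([a,t])\bigr).
\]
The map $a\mapsto[a,t]$ is an endomorphism of $F$ with kernel $Z$; let $D\cong F/Z$ be its image. Any $t$-invariant $\mu$ is trivial on $D$. Hence $\pv(G)=1/2$ if and only if no $\mu\in\Irr(F)$ takes the value $-1$ on $D$. Every linear character of $D$ extends to $F$, so this holds exactly when $|D|$ is odd.
\end{proof}

The two ways of finding zeros inside $F$ in the next proof follow \cite[Lemmas 4.3 and 2.2]{MTV}; we give the arguments in full.

\begin{proof}[\textbf{Proof of Theorem \ref{th:equality}}]
A group with the stated structure is non-abelian, so it has $\pv(G)=1/2$ by Lemma \ref{lem:index2}. Conversely, let $\pv(G)=1/2$. Then $G$ is non-abelian and, as noted above, $F=\nv(G)$ is a subgroup of index $2$. By Lemma \ref{lem:index2} it suffices to prove that $F$ is abelian. Suppose it is not, and apply Lemma \ref{lem:reduction} to $F$.

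In case $(a)$, some $\theta\in\Irr(F)$ is zero outside a subgroup $U<F$. Let $t\in G-F$. No group is the union of two proper subgroups, so there is $x\in F-(U\cup U^t)$, and $\theta(x)=\theta^t(x)=0$. An irreducible character of $G$ over $\theta$ restricts to $F$ as $\theta$ or $\theta+\theta^t$. It is therefore zero at $x$, contrary to $x\in\nv(G)$.

In case $(b)$, $F$ is non-solvable. So $G$ has a chief factor $M/K\cong T^r$ with $M\le F$ and $T$ non-abelian simple. By Burnside's $p^aq^b$ theorem, $|T|$ has a prime divisor $p\ge5$, and by Theorem \ref{th:GO} some $\tau\in\Irr(T)$ has $p$-defect zero. Let $\chi\in\Irr(G/K)$ lie over $\tau\times\dots\times\tau$. By Clifford's theorem, all irreducible constituents of $\chi_{M/K}$ have $p$-defect zero. By Brauer's theorem, $\chi$ is zero on the elements of order $p$ in $M/K$. This contradicts $M\subseteq\nv(G)$.
\end{proof}

\end{document}
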